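\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wa}{\widehat{\alpha}}
\newcommand{\wb}{\widehat{\beta}}
\newcommand{\wg}{\widehat{\gamma}}
\newcommand{\wl}{\widehat{\ell}}
\newcommand{\Nguyen}{Nguy$\tilde{\text{\^e}}$n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
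\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm*}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Sharp duality for filtrations]{Sharp duality for \\ differentially closed filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DiPasquale, \Nguyen{} and Seceleanu attach to a differentially closed graded filtration a sequence of quotients of the divided power algebra. They show that the initial degrees of the filtration and the top degrees of these quotients grow at rates which are conjugate exponents.

We refine this identity to a duality of convex bodies. For normal filtrations we prove that the dual body gives an optimal lower bound for the Hilbert function of each individual quotient, smoothed by a fixed kernel. For the symbolic powers of any radical ideal, in any characteristic, we obtain the best possible error term for the top degree. This extends Demailly's inequality, recently proved for points by H\`a and Sivakumar.

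We also show that the Waldschmidt constants of reduced subschemes of $\PP^N$ form a closed well-ordered set, so that comparing one of them with a given number takes a single quotient. In codimension two and characteristic zero we extend the sharp estimate to arbitrary discrete valuations, by proving a containment proposed by Harbourne and Huneke.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Asymptotic invariants owe their good formal properties to a passage to the limit, and the same passage to the limit makes them hard to compute. This paper concerns a duality for which much of the information lost in the limit can be recovered.

We recall the setting from \cite{DNS}. Let $\kk$ be an algebraically closed field, let $R=\kk[x_0,\ldots,x_N]$, put $n=N+1$, and let $\cD$ be the divided power algebra dual to $R$. A differentially closed graded filtration $\I=\{I_m\}$ of $R$ determines ideals
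\[
\cL^s=\bigoplus_{d>s}\,(I_{d-s}^{\perp})_d\subseteq \cD .
\]
If $\I$ consists of the symbolic powers of the ideal of $X\subset\PP^N$ and the characteristic is zero, then $\cL^s$ is generated by the $(s+1)$st powers of the linear forms dual to the points of $X$ \cite{EI95}. Write $\alpha_m$ for the initial degree of $I_m$. Write $H_s$, $\beta_s$ and $\ell_s$ for the Hilbert function, the top degree and the length of $\cD/\cL^s$. Assuming that $\alpha_m-m$ is nondecreasing and unbounded, DiPasquale, \Nguyen{} and Seceleanu prove in \cite[Theorem 4.20]{DNS} that $\wa=\lim \alpha_m/m$ and $\wb=\lim\beta_s/s$ satisfy
\begin{equation}\label{eq:DNS}
\frac1{\wa}+\frac1{\wb}=1 .
\end{equation}
They deduce that $\beta_s\le s\wb$. Their result gives no lower bound for an individual $\beta_s$, and it does not estimate the values of $H_s$.

Our first step is to interpret \eqref{eq:DNS} geometrically. Let $P\subseteq\R^n_{\geq0}$ be the Newton--Okounkov region of $\I$, and let $\Delta$ be the analogous region for the spaces $(\cL^s)^\perp$; see Definition \ref{def:bodies}. Let $|u|$ denote the sum of the coordinates of $u$.

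\begin{introthm*}[Theorem \ref{thm:convex}]
Outside the standard simplex, the involution $u\mapsto u/(|u|-1)$ interchanges $P$ and $\Delta$. The identity \eqref{eq:DNS} holds with no hypothesis on $\alpha_m-m$. The limit $\wl=\lim \ell_s/s^n$ exists and equals $\vol(\Delta)$.
\end{introthm*}

This much is a formal consequence of the theory of Newton--Okounkov bodies. Our main result is that $\Delta$ controls $H_s$ for \emph{every} $s$, provided that the Rees algebra of $\I$ is normal. No finite generation is assumed. For an interval $J$ we put $\vol_J(E)=\vol\{u\in E: |u|\in J\}$.

\begin{introthm*}[Theorems \ref{thm:convex}, \ref{thm:main} and \ref{thm:height}]
Let $\I$ be a normal differentially closed graded filtration. For each $s\ge1$ and each open interval $J$,
\[
\vol_J(s\Delta)\ \le\ \sum_d H_s(d)\vol_{J-d}([0,1]^n)\ \le\ \vol_J((s+n)\Delta).
\]
Consequently
\[
s\wb-n\le\beta_s\le s\wb \qquad\text{and}\qquad s^n\,\wl\le \ell_s\le (s+n)^n\,\wl .
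\]
If $\I$ consists of the symbolic powers of a radical ideal of big height $h$, then $s\Delta$ can be replaced by $(s+1)\Delta$, and
\[
(s+1)\wb-(h+1)\le \beta_s \qquad\text{and}\qquad (s+1)^n\,\wl\le\ell_s .
\]
For every $s$, each of these lower bounds is attained.
\end{introthm*}

Without normality, $s\wb-\beta_s$ can be unbounded (Example \ref{ex:nonnormal}).

We now compare this with earlier work on symbolic powers. The containment theorems of \cite{ELS,HoHu} give $\alpha_m\le(m+h-1)\wa$, which already bounds $s\wb-\beta_s$ when $\wb$ is finite, though not optimally. Our bound for $\beta_s$ is the dual form of
\begin{equation}\label{eq:Demailly}
\frac{\alpha_m+h-1}{m+h-1}\le\wa .
\end{equation}
For finite sets of points, \eqref{eq:Demailly} is a conjecture of Demailly \cite{Dem82}. It was proved in the complex plane by Esnault and Viehweg \cite{EV83}. H\`a and Sivakumar \cite{HS26} recently proved it in every dimension, in characteristic zero and in characteristic large with respect to $m$ and the points. For ideals of big height $h$, the inequality was established in \cite{BGHN} for star configurations and generic determinantal ideals. We obtain it for all radical ideals in all characteristics.

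The paper \cite{HS26} is the closest to ours, and we borrow its key device: a suitable Hasse derivative isolates one coefficient in the Frobenius decomposition of a polynomial. There it is applied to a single polynomial. Here we use it to filter the whole inverse system, which is what yields the bounds for $H_s$ and $\ell_s$. To our knowledge these are new even for points in characteristic zero.

Since our estimates are uniform in $X$, they survive taking a limit of subschemes. Combining them with the ultraproduct method used for log canonical thresholds in \cite{dFM,dFEM}, we find that the limit in \eqref{eq:DNS} can be dispensed with.

\begin{introthm*}[Theorem \ref{thm:ACC} and Corollary \ref{cor:finite}]
Fix $N$. The Waldschmidt constants $\wa(X)$ of reduced subschemes $X\subsetneq \PP^N$, taken over all algebraically closed fields, form a closed well-ordered subset of $\R$. For every real $c>1$ there are integers $s$ and $d$, depending only on $N$ and $c$, such that for all $X$
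\[
\wa(X)\le c\quad\Longleftrightarrow\quad (\cD/\cL^s(X))_d\neq0 .
\]
\end{introthm*}

In Section \ref{s:valuations} we replace the initial degree by a valuation. We show that in characteristic zero every radical ideal of big height $h\ge 2$ satisfies $I^{(r(m+h-1))}\subseteq\fm^r(I^{(m)})^r$. This gives the valuative form of \eqref{eq:Demailly} for $h=2$. We have not been able to settle that form for $h\ge3$, and we discuss it in Section \ref{s:open}.

\section{Duality for convex bodies}\label{s:convex}

Throughout, $N\geq 1$ and $\fm=(x_0,\dots,x_N)$. For $\ba\in\Z^n_{\geq0}$, the Hasse derivative $D_\ba$ is defined by $D_\ba(x^\bb)=\binom{\bb}{\ba}x^{\bb-\ba}$. Taylor's formula $F(x+v)=\sum_\ba v^\ba D_\ba F$ shows that a subspace of $R$ is stable under Hasse derivatives if and only if it is stable under translations. We use the convention $1/\infty=0$.

\subsection{Inverse systems and the Rees algebra}

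\begin{defn}
A {\bf differentially closed graded filtration}, or simply a {\bf filtration}, is a descending chain $\I=\{I_m\}_{m\ge1}$ of nonzero proper homogeneous ideals such that
\[
I_mI_{m'}\subseteq I_{m+m'}\qquad\text{and}\qquad D_\ba I_m\subseteq I_{m-|\ba|}.
\]
Here $I_m=R$ for $m\le0$. For $s\geq0$ we put
\[
W^s=\bigoplus_{d\geq 0}(I_{d-s})_d=(\cL^s)^\perp\subseteq R,\qquad \cW=\bigoplus_{s\ge0}W^sz^s\subseteq R[z].
\]
\end{defn}

Thus $H_s(d)=\dim W^s_d$. We allow $\beta_s=\sup\{d:H_s(d)\ne0\}$ and $\ell_s=\dim W^s$ to be infinite. A nonzero form of degree $d$ has a nonzero constant derivative of order $d$, so $I_m\subseteq\fm^m$. Hence the numbers $\gamma_m=\alpha_m-m$ are nonnegative. By definition,
\begin{equation}\label{eq:dualseq}
\beta_s-s=\overrightarrow{\gamma}_s:=\sup\{m\geq 0:\gamma_m\le s\}.
\end{equation}

\begin{lem}\label{lem:rees}
The assignment $\I\mapsto\cW$ is a bijection from filtrations to those bigraded subalgebras of $R[z]$ which are stable under all $D_\ba$ and properly contain $\kk[z,x_0z,\dots,x_Nz]$. Moreover, $\cW$ is isomorphic to the extended Rees algebra $\bigoplus_{m\in\Z}I_mT^m$.
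\end{lem}

\begin{proof}
The inverse is given by $(I_m)_d=W^{d-m}_d$, where $W^s=0$ for $s<0$. Under this change of indices, $I_0=R$ corresponds to $R_{\le s}\subseteq W^s$. The inclusions $I_{m+1}\subseteq I_m$ and $R_1I_m\subseteq I_m$ correspond to $z\cW\subseteq\cW$ and $x_iz\cW\subseteq\cW$. The graded property corresponds to $W^sW^t\subseteq W^{s+t}$, and differential closedness corresponds to $D_\ba W^s\subseteq W^s$. The ideals $I_m$ are nonzero exactly when $W^s\neq R_{\le s}$ for some $s$. The isomorphism sends $Fz^s$ to $FT^{\deg F-s}$.
\end{proof}

In particular $\beta_s$ is superadditive, so $\wb=\sup_{s\geq1}\beta_s/s$. Likewise $\alpha_m$ is subadditive, so $\wa=\inf_{m\geq 1}\alpha_m/m$.

\begin{defn}
A filtration is {\bf normal} if the domain $\cW$ is integrally closed.
\end{defn}

\begin{ex}\label{ex:normal}
The integral closure of $\cW$ lies in $R[z]$. It is stable under translating $x$ and under rescaling $x$ and $z$. By Lemma \ref{lem:rees} it comes from a normal filtration. Applied to the ordinary powers of a nonzero proper homogeneous ideal $I$, this shows that $\{\overline{I^m}\}$ is a normal filtration. Finite intersections of normal filtrations are again normal.
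\end{ex}

\begin{ex}\label{ex:symbolic}
Let $\emptyset\ne X\subsetneq\PP^N$ be a closed set with radical ideal $I$. Its {\bf big height} is the largest codimension of a component. The symbolic power $I^{(m)}$ is defined by the conditions $\ord_\fp\ge m$ for the minimal primes $\fp$ of $I$, and each $\ord_\fp$ is a valuation. By the Zariski--Nagata theorem the symbolic powers form a normal filtration, with
\begin{equation}\label{eq:WX}
W^s(X)_d=\{F\in R_d: D_\ba F \text{ vanishes on } X \text{ whenever } |\ba|<d-s\}.
\end{equation}
Equivalently, $F\in W^s(X)$ if and only if $F(x+\lambda p)$ has degree at most $s$ in $\lambda$ for every $p\in X$; compare \cite{AP10}. We write $H^X_s$, $\wa(X)$, $\wb(X)$, and so on, for the invariants of this filtration.
\end{ex}

\subsection{The dual body}

\begin{defn}\label{def:bodies}
Fix a monomial order. Let $\Gamma_s\subseteq\Z^n_{\geq 0}$ be the set of exponents of the leading monomials of the nonzero forms in $W^s$. Put
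\[
\Delta=\overline{\bigcup_{s\ge1}\tfrac1s\Gamma_s},\qquad
P=\overline{\bigcup_{m\geq1}\{\bb/m: x^\bb\in\ini(I_m)\}} .
\]
\end{defn}

Exactly $H_s(d)$ elements of $\Gamma_s$ have coordinate sum $d$. Since $\Gamma_s+\Gamma_t\subseteq\Gamma_{s+t}$, the set $\Delta$ is convex. It contains the standard simplex $\Sigma=\{u\in\R^n_{\geq0}:|u|\le1\}$.

\begin{lem}\label{lem:count}
Let $J$ be a bounded open interval. If $q\to\infty$ and $t_q$ are integers with $t_q/q\to\sigma>0$, then
\[
q^{-n}\sum_{d\in qJ}H_{t_q}(d)\longrightarrow\vol_J(\sigma\Delta).
\]
\end{lem}

\begin{proof}
The semigroup $\{(\bb,t):\bb\in\Gamma_t\}$ generates the group $\Z^{n+1}$. By the approximation theorem \cite[Theorem 1.6]{KK12}, each compact subset $K$ of the interior of $\Delta$ satisfies $tK\cap\Z^n\subseteq\Gamma_t$ for $t\gg0$. On the other hand $\Gamma_t\subseteq t\Delta$. The claim follows by counting lattice points in dilates of bounded convex sets.
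\end{proof}

Let $U=\R^n_{\ge0}\setminus\Sigma$. The map $\iota(u)=u/(|u|-1)$ is a diffeomorphism of $U$ with $\iota^2=\mathrm{id}$, and $1/|u|+1/|\iota(u)|=1$.

\begin{thm}\label{thm:convex}
Every filtration has the following properties.
\begin{enumerate}
\item $\Delta=\Sigma\cup\iota(P\cap U)$.
\item $\wa=\inf_{u\in P}|u|$ and $\wb=\sup_{u\in\Delta}|u|$, and $1/\wa+1/\wb=1$.
\item The limit $\wl=\lim\ell_s/s^n$ exists in $(0,\infty]$, and
\[
\wl=\vol(\Delta)=\frac1{n!}+\int_{P\cap U}\frac{du}{(|u|-1)^{n+1}} .
\]
\item For each $s\ge1$ and each interval $J$,
\[
\sum_dH_s(d)\vol_{J-d}([0,1]^n)\le\vol_J((s+n)\Delta).
\]
In particular $\ell_s\le(s+n)^n\wl$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $m,s\geq1$ and $|\bb|=m+s$. Then $\bb\in\Gamma_s$ if and only if $x^\bb\in\ini(I_m)$, and $\iota(\bb/m)=\bb/s$. Taking closures in $U$ gives (1).

The first two formulas in (2) restate $\wa=\inf\alpha_m/m$ and $\wb=\sup\beta_s/s$. We have $|u|\geq1$ on $P$ and $P+\R^n_{\ge0}=P$, so the infimum may be taken over $P\cap U$. The last formula in (2) now follows from (1).

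Apply Lemma \ref{lem:count} to large intervals. If $\Delta$ is bounded we obtain $\wl=\vol(\Delta)$, and otherwise both sides are infinite. The Jacobian determinant of $\iota$ is $-(|u|-1)^{-n-1}$, which proves (3).

The sum in (4) equals $\vol_J(\Gamma_s+[0,1]^n)$. Since $[0,1]^n\subseteq n\Sigma\subseteq n\Delta$, convexity gives $\Gamma_s+[0,1]^n\subseteq(s+n)\Delta$.
\end{proof}

\begin{rem}
For a monomial filtration, $\Gamma_s$ indexes the divided monomials outside $\cL^s$. Suppose $P$ is cut out in $\R^n_{\geq 0}$ by inequalities $w\cdot u\ge1$ with $w\in\R^n_{\geq0}$. By part (1), $\Delta$ is then cut out by the inequalities $|u|-w\cdot u\le1$. This provides the body and the inequalities requested in \cite[Question 7.5]{DNS}.
\end{rem}

\section{The Hilbert function of an inverse system}\label{s:hilbert}

In this section we bound $H_s$ from below. The argument takes place in positive characteristic. The specialization lemmas needed in characteristic zero are proved in Appendix \ref{app}.

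\subsection{Frobenius roots of a differentially closed space}
Suppose $\kk$ has characteristic $p>0$. Let $q$ be a power of $p$ and put $Q=\{0,\dots,q-1\}^n$. Each $F\in R$ has a unique expression
\begin{equation}\label{eq:frob}
F=\sum_{\ba\in Q}x^\ba G_\ba^q .
\end{equation}
If $F$ is a form, then so is each $G_\ba$. For $\ba\in Q$, the operator $D_\ba$ commutes with multiplication by $q$th powers, and it kills $x^\bb$ unless $\bb\ge\ba$ componentwise. Therefore, as observed in \cite{HS26},
\begin{equation}\label{eq:isolate}
D_\ba F=G_\ba^q\quad\text{ if } G_\bb=0 \text{ for all } \bb\in Q \text{ with } \bb\geq\ba,\ \bb\ne\ba .
\end{equation}

\begin{lem}\label{lem:frob}
Let $V\subseteq R$ be a graded subspace which is stable under Hasse derivatives, and let $V'=\{G\in R:G^q\in V\}$. Then for every $e$,
\[
\dim V_e\le\sum_{\ba\in Q}\dim V'_{(e-|\ba|)/q},
\]
where graded pieces of nonintegral degree are zero.
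\end{lem}

\begin{proof}
Choose a total order $\preceq$ on $Q$ refining the componentwise order. Let $V_{\preceq\ba}$ be the space of those $F\in V_e$ with $G_\bb=0$ for all $\bb\succ\ba$. These spaces form a chain ending with $V_e$.

By \eqref{eq:isolate}, $D_\ba$ sends $F\in V_{\preceq\ba}$ to $G_\ba^q$, which therefore lies in $V$. So $D_\ba$ maps $V_{\preceq \ba}$ linearly to the space of $q$th powers of elements of $V'_{(e-|\ba|)/q}$. Since $\kk$ is perfect, this space has dimension $\dim V'_{(e-|\ba|)/q}$. The kernel is the preceding member of the chain, or zero if $\ba$ is the least element. Summing over $\ba$ gives the result.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:main}
Assume one of the following:
\begin{itemize}
\item[(a)] $\I$ is a normal filtration, $s\geq1$, and $\sigma=s$;
\item[(b)] $\I$ is the filtration of Example \ref{ex:symbolic}, $s\ge0$, and $\sigma=s+1$.
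\end{itemize}
Then for every open interval $J$,
\begin{equation}\label{eq:main}
\vol_J(\sigma\Delta)\le\sum_dH_s(d)\vol_{J-d}([0,1]^n).
\end{equation}
In particular $\beta_s\geq\sigma\wb-n$ and $\ell_s\geq\sigma^n\,\wl$.
\end{thm}

\begin{proof}
By monotone convergence it suffices to prove \eqref{eq:main} for bounded $J$. Only finitely many $d$ then contribute.

Suppose first that $\kk$ has characteristic $p$. For a power $q$ of $p$, put $t_q=qs$ in case (a) and $t_q=qs+q-1$ in case (b). We claim that
\[
G^q\in W^{t_q}\ \Longrightarrow\ G\in W^s
\]
for every form $G$. In case (a), the element $Gz^s$ lies in the fraction field of $\cW$ and its $q$th power lies in $\cW$, so $Gz^s\in\cW$. In case (b), each minimal prime $\fp$ of $I$ satisfies
\[
q\ord_\fp G\geq q\deg G-qs-(q-1).
\]
As $\ord_\fp G$ is an integer, this gives $\ord_\fp G\ge\deg G-s$, and the claim follows.

Apply Lemma \ref{lem:frob} to $V=W^{t_q}$ and sum over $e\in qJ$. This yields
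\[
\sum_{e\in qJ}H_{t_q}(e)\le\sum_dH_s(d)\cdot\#\{\ba\in Q: d+|\ba|/q\in J\}.
\]
Divide by $q^n$ and let $q\to\infty$. Since $t_q/q\to\sigma$, Lemma \ref{lem:count} gives \eqref{eq:main}.

Now suppose that $\kk$ has characteristic zero. By Lemma \ref{lem:count}, the left side of \eqref{eq:main} depends only on the numbers $H_t(e)$, and it cannot decrease when they increase.

In case (b), Lemma \ref{lem:specX} gives a closed set $X'$ in positive characteristic with $H^{X'}_t(e)\ge H^X_t(e)$ for all $t$ and $e$. We may require equality for the finitely many pairs which occur on the right side of \eqref{eq:main}. The inequality for $X'$ then implies the one for $X$.

In case (a), let $K$ be a compact subset of the interior of $\Delta$. It lies in the convex hull of finitely many points $\bb_i/t_i$, where $x^{\bb_i}$ is the leading monomial of a form $F_i\in W^{t_i}$. Lemma \ref{lem:specW} gives a filtration $\I'$ with $F_iz^{t_i}\in\cW'\subseteq\cW$ which has the same Hilbert functions as a normal filtration in positive characteristic. So \eqref{eq:main} holds for $\I'$. The body of $\I'$ contains $K$, and $H'_s\le H_s$. Hence the right side of \eqref{eq:main} is at least $\vol_J(sK)$. Taking the supremum over $K$ proves \eqref{eq:main}.

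Finally, $J=\R$ gives $\ell_s\ge\sigma^n\wl$. If $\beta_s$ is finite and $J=(\beta_s+n,\infty)$, the right side of \eqref{eq:main} vanishes. Since $\Delta$ is the closure of its interior, this forces $\sigma\wb\le\beta_s+n$.
\end{proof}

\begin{ex}\label{ex:sharp}
Both cases are sharp for all $s$ and $J$ simultaneously.

Let $X$ be the set of coordinate points. Then $W^s$ is spanned by the $x^\bb$ with $\bb\in[0,s]^n$. So $\Delta=[0,1]^n$ and $\Gamma_s+[0,1]^n=(s+1)\Delta$, and every inequality in case (b) is an equality.

For case (a), let $W^0=\kk$, and for $s\geq1$ let $W^s$ be spanned by the $x^\bb$ with $\bb\in[0,2s)^n$. Then $\cW$ is the algebra of a saturated semigroup, so it defines a normal filtration. Here $\Delta=[0,2]^n$ and $\Gamma_s+[0,1]^n=s\Delta$.
\end{ex}

\begin{ex}\label{ex:nonnormal}
Normality cannot be omitted. The sequence $2m+\lceil\sqrt m\,\rceil$ is increasing and subadditive, so the ideals $I_m=\fm^{2m+\lceil\sqrt m\rceil}$ form a filtration. By \eqref{eq:dualseq} we have $\wb=2$ and $s\wb-\beta_s\sim\sqrt s$.
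\end{ex}

\section{The optimal error term for symbolic powers}\label{s:height}

In this section $\I$ is the filtration of Example \ref{ex:symbolic}, and $h\le N$ is the big height of $I$. We show that in the bound for $\beta_s$, the number of variables can be replaced by $h+1$.

The monotonicity of $\gamma_m$ is proved in characteristic zero in \cite[Remark 4.21]{DNS}. For symbolic powers it holds in every characteristic.

\begin{lem}\label{lem:monotone}
The sequence $\gamma_m=\alpha(I^{(m)})-m$ is nondecreasing.
\end{lem}

\begin{proof}
We prove $\alpha_{m-1}<\alpha_m$ by induction on $m$, the case $m=1$ being clear. Let $m\ge2$ and let $F\in I^{(m)}$ be a nonzero form of degree $\alpha_m$. If $F$ has a nonzero first partial derivative, we are done.

Otherwise the characteristic is $p>0$ and $F=G^p$. Then $G\in I^{(j)}$, where $j=\lceil m/p\rceil<m$. By induction there is a nonzero form $G'\in I^{(j-1)}$ with $\deg G'<\deg G$. The form $G^{p-1}G'$ lies in $I^{(pj-1)}\subseteq I^{(m-1)}$ and has smaller degree than $F$.
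\end{proof}

\begin{lem}\label{lem:sequence}
Let $\{\gamma_m\}_{m\geq 0}$ be any subadditive sequence of nonnegative integers with $\gamma_0=0$ and $\wg=\lim\gamma_m/m>0$. Suppose $\gamma_m\le(m+h-1)\wg$ for all $m\geq1$. Then for all $s\ge0$,
\[
\frac{s+1}{\wg}-h\le\overrightarrow{\gamma}_s\le\frac s{\wg}.
\]
\end{lem}

\begin{proof}
The upper bound follows from $\gamma_m\ge m\wg$. For $m=\overrightarrow{\gamma}_s+1$ we have $s+1\le\gamma_m\le(\overrightarrow{\gamma}_s+h)\wg$, which is the lower bound.
\end{proof}

\begin{thm}\label{thm:height}
In any characteristic and for all $m\geq1$ and $s\geq0$,
\[
\alpha_m-m\le(m+h-1)(\wa-1)\qquad\text{and}\qquad \beta_s\geq(s+1)\wb-(h+1).
\]
Consequently
\[
\sup_{s\geq1}\frac{\beta_s}{s}=\frac{\wa}{\wa-1}=\inf_{s\geq 0}\frac{\beta_s+h+1}{s+1}.
\]
\end{thm}

\begin{proof}
We begin with the first inequality, which is a rearrangement of \eqref{eq:Demailly}. In characteristic zero, Lemma \ref{lem:specX} gives a closed set $X'$ in positive characteristic with the same $h$ and the same $\alpha_m$, and with $\wa(X')\le\wa(X)$. So we may assume that the characteristic is $p>0$.

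Let $q$ be a power of $p$ and put $M=q(m+h-1)$. Choose a nonzero form $F\in I^{(M)}$ of degree $\alpha_M$, so that $F\in W^{\gamma_M}$, and write it as in \eqref{eq:frob}.

Every $G_\ba$ lies in $I^{(m)}$, by the pigeonhole argument of \cite{HoHu}. Indeed, let $\fp$ be a minimal prime of $I$. The ideal $\fp R_\fp$ has at most $h$ generators, so $\fp^MR_\fp\subseteq(\fp^m)^{[q]}R_\fp$. Thus $u^qF\in(\fp^m)^{[q]}$ for some $u\notin\fp$. Uniqueness in \eqref{eq:frob} gives $uG_\ba\in\fp^m$.

Choose $\ba$ maximal with $G_\ba\neq0$ and let $k=\min_\fp\ord_\fp G_\ba$, so that $k\geq m$. By \eqref{eq:isolate} we have $G_\ba^q=D_\ba F\in W^{\gamma_M}$, which means that $q\deg G_\ba-qk\le\gamma_M$. Lemma \ref{lem:monotone} now gives
\[
\gamma_m\le\gamma_k\le\deg G_\ba-k\le\frac{\gamma_M}q=(m+h-1)\frac{\gamma_M}M .
\]
Letting $q\to\infty$ proves the first inequality.

If $\wa>1$, the second inequality follows from Lemma \ref{lem:sequence} and \eqref{eq:dualseq}, because $\wb=1+1/\wg$. If $\wa=1$, then all $\gamma_m$ vanish and all $\beta_s$ are infinite. The final formula follows since $\beta_s/s\to\wb$.
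\end{proof}

\begin{ex}
Fix $h\le N$ and $s\geq0$, and put $c=s+h+1$. Let $X$ be the union of the $h$-fold intersections of $c$ general hyperplanes. Then $\alpha_1=c-h+1=s+2$ by \cite{GHM13}, so $\beta_s=s$. The product of the $c$ linear forms lies in $I^{(h)}$, so $\wa\le c/h$ and $\wb\geq c/(s+1)$. Hence $\beta_s=(s+1)\wb-(h+1)$, and Theorem \ref{thm:height} is sharp for every $h$ and $s$.

The leading monomial of this product is the $c$th power of a variable. Its exponent lies in $(s+1)\Delta$ but not in $\Gamma_s+[0,1]^n$. So \eqref{eq:main}, unlike Theorem \ref{thm:convex}(4), does not come from an inclusion between the two sets.
\end{ex}

\begin{ex}\label{ex:nonreduced}
Theorem \ref{thm:height} can fail for a nonreduced scheme, even when its symbolic powers form a normal filtration. For $j\ge3$, consider the subscheme of $\PP^2$ defined in an affine chart by $(y-x^j,x^{j+1})$. Let $v$ and $v_0$ be the monomial valuations in the coordinates $x$, $y-x^j$ with weights $(1,j+1)$ and $(1,j)$. The $m$th symbolic power is defined by $v\geq(j+1)m$.

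We have $v(y)=j$. If $y\nmid f$, then $v(f)\le2v_0(f)\le2\deg f$, because $v_0$ is also monomial in $x,y$. So $v(f)\le j\deg f$ for all $f\neq 0$, with equality for powers of $y$. It follows that $\wa=1+1/j$ and $\wb=j+1$. Thus $\beta_s\le s\wb<(s+1)\wb-3$.
\end{ex}

\section{The set of asymptotic growth factors}\label{s:ACC}

We now fix $N$ and let both $X$ and the field vary. In this section we allow $X=\PP^N$. In that case \eqref{eq:WX} gives $W^s=R_{\le s}$, so $\wb=1$ and $\wl=1/n!$.

If $X$ lies in a hyperplane, then $\wa(X)=1$. Otherwise we call $X$ {\bf nondegenerate}; this means that $H^X_0(1)=0$. In that case $\beta_0=0$ and $\ell_0=1$ by Lemma \ref{lem:monotone}, so $\wb\le n$ and $\wl\le1$ by Theorem \ref{thm:main}. Theorems \ref{thm:convex} and \ref{thm:main} then give the uniform estimates
\begin{equation}\label{eq:uniform}
0\le\wb-\frac{\beta_s}s\le\frac ns,\qquad 0\le\frac{\ell_s}{s^n}-\wl\le\Bigl(1+\frac ns\Bigr)^n-1 .
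\end{equation}
They also hold for $X=\PP^N$, by inspection.

Fix a nonprincipal ultrafilter on the positive integers. The phrase ``almost all'' refers to this ultrafilter.

\begin{prop}\label{prop:limit}
Let $X_j\subseteq\PP^N_{\kk_j}$ be a sequence of nonempty closed sets over algebraically closed fields. There is a nonempty closed set $Z\subseteq\PP^N$, over an algebraically closed field, with the following properties.
\begin{enumerate}
\item For each pair $(s,d)$, almost all $j$ satisfy $H_s^{X_j}(d)=H_s^Z(d)$.
\item Almost all $j$ satisfy $H_s^{X_j}(d)\ge H_s^Z(d)$ for all pairs $(s,d)$ at once.
\end{enumerate}
\end{prop}

\begin{proof}
The ultraproduct $\kk^*$ of the fields $\kk_j$ is algebraically closed. Let $Z\subseteq\PP^N_{\kk^*}$ be the Zariski closure of the set of points $(p_j)$ with $p_j\in X_j$. A form $(F_j)$ over $\kk^*$ vanishes on $Z$ if and only if $F_j$ vanishes on $X_j$ for almost all $j$. By \eqref{eq:WX}, the space $W^s(Z)_d$ is therefore the ultraproduct of the spaces $W^s(X_j)_d$. This proves (1).

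Write $Z=V(f_1,\dots,f_k)$. Let $A\subset\kk^*$ be the subring generated by the coefficients of the $f_i$, and let $0\ne g\in A$ be given by Lemma \ref{lem:specX}. The ring $A$ is finitely presented. Choosing representatives of its generators therefore defines, for almost all $j$, homomorphisms $\phi_j:A\to\kk_j$ such that each $a\in A$ is represented by $(\phi_j(a))$.

For almost all $j$ we have $\phi_j(g)\ne0$, and the forms $\phi_j(f_i)$ vanish on $X_j$. In the notation of Lemma \ref{lem:specX}, the latter says that $X_j\subseteq Z_{\phi_j}$. For these $j$ and all $(s,d)$ we obtain
\[
H_s^{X_j}(d)\geq H_s^{Z_{\phi_j}}(d)\geq H_s^Z(d).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:ACC}
Let $X$ range over the nondegenerate closed subsets of $\PP^N$ over all algebraically closed fields. Each of the sets $\{\wb(X)\}$ and $\{\wl(X)\}$ is compact and contains no infinite strictly increasing sequence. The Waldschmidt constants of the nonempty proper closed subsets of $\PP^N$ form a closed well-ordered subset of $\R$.
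\end{thm}

\begin{proof}
Given nondegenerate sets $X_j$, take $Z$ as in Proposition \ref{prop:limit}. It is nondegenerate by part (1). For fixed $s$, all the Hilbert functions involved vanish in degrees above $ns$. So $\beta_s(X_j)=\beta_s(Z)$ and $\ell_s(X_j)=\ell_s(Z)$ for almost all $j$.

Let $\varepsilon>0$. Taking $s$ large in \eqref{eq:uniform}, and using part (2) for the left-hand inequalities, we find that almost all $j$ satisfy
\[
\wb(Z)\le\wb(X_j)\le\wb(Z)+\varepsilon,\qquad \wl(Z)\le\wl(X_j)\le\wl(Z)+\varepsilon .
\]
Thus each of the two sequences has a subsequence converging from above to the value at $Z$. This gives compactness and excludes strictly increasing sequences. The last assertion follows from \eqref{eq:DNS}.
\end{proof}

Example \ref{ex:nonreduced} shows that well-ordering fails for nonreduced schemes.

\begin{cor}\label{cor:finite}
For every real $c>1$ there are integers $s$ and $d$, depending only on $N$ and $c$, such that the following are equivalent for every closed set $\emptyset\neq X\subsetneq\PP^N$:
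\begin{enumerate}
\item $\wa(X)\le c$;
\item $(\cD/\cL^s(X))_d\ne0$;
\item $\wa(X')\le c$ for every nonempty subset $X'\subseteq X$ of at most $\binom{d+N}N$ points.
\end{enumerate}
\end{cor}

\begin{proof}
Put $b=c/(c-1)$, so that (1) reads $\wb(X)\geq b$. By Theorem \ref{thm:ACC} there is $\varepsilon>0$ such that no value of $\wb$ lies in $(b-\varepsilon,b)$. Choose $s\geq n/\varepsilon$ large enough that $d=\lceil(s+1)b-n\rceil$ exceeds $s$.

If $\wb(X)\ge b$, then $\beta_s\geq d$ by Theorem \ref{thm:main}, and (2) follows from \eqref{eq:dualseq} and Lemma \ref{lem:monotone}. If $\wb(X)<b$, then $\beta_s\le s(b-\varepsilon)<d$. So (1) and (2) are equivalent.

The space $W^s(X)_d$ is the intersection of the subspaces $W^s(\{p\})_d\subseteq R_d$ for $p\in X$. If it is zero, then at most $\dim R_d$ of these subspaces already intersect in zero. Applying the equivalence just proved to the corresponding points shows that (3) implies (2). Clearly (1) implies (3).
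\end{proof}

The proof gives no bound for $s$. The largest values of $\wb$, however, can be listed.

\begin{prop}\label{prop:top}
Let $X\subsetneq \PP^N$ be nondegenerate of big height $h$, and suppose $\wb(X)>h$. Then $\wb(X)=h+1/k$ for a positive integer $k$, and $\beta_s=hs+\lfloor s/k\rfloor$ for all $s$.
\end{prop}

\begin{proof}
Write $\wb=h+\theta$. By Theorem \ref{thm:height}, the integer $\beta_s-hs$ lies in the interval $[(s+1)\theta-1,\,s\theta]$, whose length is less than $1$. Take the largest $s\geq0$ with $s\theta<1$. For this $s$ the integer is at most $0$, so $(s+1)\theta\le1$. Maximality gives $(s+1)\theta=1$, and both assertions follow.
\end{proof}

For $h=N$ every $k$ occurs. Take $k+1$ points on the line $x_2=\dots=x_N=0$, together with the last $N-1$ coordinate points. By Example \ref{ex:symbolic}, $W^s$ is a tensor product and $\beta_s=s+\lfloor s/k\rfloor+(N-1)s$. For planar point sets these values appear in the classification of \cite{DST16}.

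\section{Valuations and a containment of Harbourne and Huneke}\label{s:valuations}

In this section $\kk$ has characteristic zero. An extension of \eqref{eq:DNS} to valuations is proposed in \cite[Question 7.3]{DNS}. To estimate all valuations at once we prove a containment.

For ideals of points, Harbourne and Huneke \cite{HaHu} conjectured that $I^{(Nr)}\subseteq\fm^{(N-1)r}I^r$. This is known for general points; see \cite{HaHu} for $N=2$ and \cite{Mal26} for all $N$. The next theorem includes the conjecture for every reduced set of points in the plane. It can be viewed as an ideal-theoretic form of the degree bound in \cite{EV83}.

We use three properties of the multiplier ideal of an effective $\mathbb Q$-divisor $E$; see \cite[9.4.8, 9.5.20, 9.5.45]{Laz04}. On $\PP^N$, Nadel vanishing states that $H^i(\cJ(E)(k))=0$ for $i>0$ and $k+N+1>\deg E$. On any smooth variety, subadditivity gives $\cJ(rE)\subseteq\cJ(E)^r$. Finally, multiplier ideals commute with smooth pullback.

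\begin{thm}\label{thm:containment}
Let $I$ be the ideal of a nonempty closed subset of $\PP^N$ of big height $h\geq2$. For all $m,r\ge1$,
\[
I^{(r(m+h-1))}\subseteq\fm^r\bigl(I^{(m)}\bigr)^r .
\]
\end{thm}

\begin{proof}
Put $M=m+h-1$ and let $F\in I^{(rM)}$ be a nonzero form. Write $F=g^rf$, where each irreducible factor of $f$ has multiplicity less than $r$. Put $\delta=(\deg f)/r$. Below, $\fp$ runs over the minimal primes of $I$.

Suppose $\delta<1$. Then $\ord_\fp f\le \deg f<r$, so $\ord_\fp g\geq M\geq m+1$. Euler's formula gives $g\in\fm I^{(m)}$, and the result follows.

Suppose $\delta\ge1$. Let $\cJ$ be the multiplier ideal of $\frac1r\dv f$ on $\PP^N$, and let $\mathfrak a\subseteq R$ be the corresponding saturated ideal. The divisorial valuation $\ord_\fp$ has discrepancy at most $h-1$. Hence
\[
\ord_\fp(g\mathfrak a)\geq\ord_\fp g+\lfloor(\ord_\fp f)/r\rfloor-(h-1)\geq m,
\]
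so $g\mathfrak a\subseteq I^{(m)}$.

We claim that $\cJ$ is $\rho$-regular for $\rho=\lfloor\delta\rfloor-1\geq0$. For $1\le i\le N-1$, Nadel vanishing gives $H^i(\cJ(\rho-i))=0$. All coefficients of $\frac1r\dv f$ are less than $1$, so $\cJ$ defines a subscheme of dimension at most $N-2$. Therefore $H^N(\cJ(\rho-N))$ embeds in $H^N(\cO_{\PP^N}(\rho-N))=0$. This proves the claim, so $\mathfrak a$ is generated in degrees at most $\delta-1$.

The multiplier ideal of $\frac1r\dv f$ on $\Spec R$ agrees with $\mathfrak a$ away from the origin, so it is contained in $\mathfrak a$. Since $\cJ(\dv f)=(f)$, subadditivity gives $f\in\mathfrak a^r$. Now $f$ has degree $r\delta$, while $\mathfrak a^r$ is generated in degrees at most $r\delta-r$. Thus $f\in\fm^r\mathfrak a^r$, and $F\in\fm^r(g\mathfrak a)^r\subseteq\fm^r(I^{(m)})^r$.
\end{proof}

For a point $p\notin X$, let $\alpha_m(p)$ be the least degree of a form in $I^{(m)}$ which does not vanish at $p$. This sequence is subadditive, and we let $\wa(p)=\lim\alpha_m(p)/m$. Let $L_p$ be the linear form dual to $p$, and put
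\[
\beta_s(p)=\sup\{d:L_p^d\notin\cL^s\}.
\]

\begin{cor}\label{cor:valuations}
Suppose $X$ has big height $2$.
\begin{enumerate}
\item Let $\nu$ be an integer-valued valuation which is nonnegative on $R$, and put $\gamma_m=\nu(I^{(m)})-m\nu(\fm)$. Then $m\wg\le\gamma_m\le(m+1)\wg$. If $\wg>0$, then
\[
(s+1)/\wg-2\le\overrightarrow{\gamma}_s\le s/\wg .
\]
\item If $X$ is nondegenerate and $p\notin X$, then $\wb(p)=\wa(p)/(\wa(p)-1)$ satisfies
\[
(s+1)\wb(p)-3\le\beta_s(p)\le s\wb(p).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:containment} gives $\nu(I^{(r(m+1))})\geq r\nu(\fm)+r\nu(I^{(m)})$, that is, $\gamma_{r(m+1)}\ge r\gamma_m$. Letting $r\to\infty$ gives $\gamma_m\le(m+1)\wg$. The rest of (1) follows from subadditivity and Lemma \ref{lem:sequence}.

For (2), put $\gamma_m=\alpha_m(p)-m$. Theorem \ref{thm:containment} again gives $\gamma_{r(m+1)}\ge r\gamma_m$, and $\wg\geq\wa-1>0$. A form $F$ of degree $d$ pairs with $L_p^d$ to give $d!\,F(p)$. So $L_p^d\notin\cL^s$ if and only if some element of $W^s_d$ is nonzero at $p$. Hence $\beta_s(p)-s=\overrightarrow{\gamma}_s$, and Lemma \ref{lem:sequence} applies.
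\end{proof}

\section{Closing comments and open questions}\label{s:open}

Theorem \ref{thm:height} treats the initial degree in every codimension, whereas Corollary \ref{cor:valuations} treats every discrete valuation in codimension two. We have not proved the common generalization.

\begin{question}
Let $I$ be radical of big height $h\geq3$, in characteristic zero. Does every valuation $\nu$ which is nonnegative on $R$ satisfy
\[
\nu(I^{(m)})+(h-1)\nu(\fm)\le(m+h-1)\lim_{k\to\infty}\frac{\nu(I^{(k)})}k\,?
\]
\end{question}

Theorem \ref{thm:containment} gives this with $\nu(\fm)$ in place of $(h-1)\nu(\fm)$. The proof of Theorem \ref{thm:height} does not adapt, because it uses one extreme coefficient in \eqref{eq:frob}, and that coefficient may have large valuation.

Our next question concerns the constants in Section \ref{s:ACC}. Proposition \ref{prop:top} describes the values of $\wb$ above $N$, but below $N$ our argument gives no explicit information.

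\begin{question}
What is the order type of the set of Waldschmidt constants in $\PP^N$? For rational $c$, can the integer $s$ in Corollary \ref{cor:finite} be bounded explicitly?
\end{question}

Finally, while our lower bounds for $\ell_s$ are attained, we do not expect the upper bound in Theorem \ref{thm:convex}(4) to be optimal. The case $X=\PP^N$ suggests a candidate.

\begin{question}
Does every filtration satisfy $\ell_s\le(s+1)(s+2)\cdots(s+n)\,\wl$?
\end{question}

\appendix

\section{Specialization of inverse systems}\label{app}

We use generic freeness, together with the following facts from \cite[\S\S9.5, 9.7, 9.9]{EGA}. Consider a scheme of finite type over a Noetherian domain. Over a dense open subset of the base, the set of dimensions of the irreducible components of the fibers is constant. If the geometric generic fiber is integral and normal, then so are the geometric fibers over a dense open subset.

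Recall also that the residue field at a maximal ideal of a finitely generated $\Z$-algebra is finite. So in the next lemma one can always choose $\kk'$ of positive characteristic.

\begin{lem}\label{lem:specX}
Let $X=V(f_1,\dots,f_k)\subseteq\PP^N_\kk$, and let $A\subseteq\kk$ be a finitely generated subring containing the coefficients of the forms $f_i$. For a homomorphism $\phi$ from $A$ to an algebraically closed field $\kk'$, put $X_\phi=V(\phi f_1,\dots,\phi f_k)$. Given a finite set $\Lambda$ of pairs $(s,d)$, there is $0\ne g\in A$ such that the following hold whenever $\phi(g)\neq0$:
\begin{enumerate}
\item $H_s^{X_\phi}(d)\geq H_s^X(d)$ for all $s,d\geq0$;
\item equality holds in (1) for $(s,d)\in\Lambda$;
\item the irreducible components of $X_\phi$ and of $X$ have the same set of dimensions.
\end{enumerate}
\end{lem}

\begin{proof}
Part (3) was recalled above. For fixed $s$, $d$ and $i$, formula \eqref{eq:WX} shows that $H_s^{X_\phi}(d)=i$ is a first order condition on the images of the generators of $A$. By elimination of quantifiers for algebraically closed fields, it depends only on $\ker\phi$ and defines a constructible subset of $\Spec A$. This gives (2).

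For (1), choose $g$ so that in addition $A_g[x]/(f_1,\dots,f_k)$ is free over $A_g$. Let $O$ be a valuation ring of $\kk$ dominating $A_{\ker\phi}$. Its residue field is algebraically closed. By the previous paragraph, we may replace $\phi$ by the map from $A$ to this residue field.

The ring $B=O[x]/(f_1,\dots,f_k)$ is free over $O$, so it embeds in $R/(f_1,\dots,f_k)$. Put $V=W^s(X)_d\cap O[x]_d$. The quotient $O[x]_d/V$ is finitely generated and torsion-free, hence free. So $V$ is a direct summand of $O[x]_d$, of rank $H^X_s(d)$.

Let $F\in V$ and $|\ba|<d-s$. By the Nullstellensatz, $D_\ba F$ is nilpotent in $R/(f_1,\dots,f_k)$, and hence in $B$. Its reduction therefore vanishes on $X_\phi$. Thus $V$ reduces to a subspace of $W^s(X_\phi)_d$ of dimension $H_s^X(d)$.
\end{proof}

\begin{lem}\label{lem:specW}
Let $\I$ be a normal filtration in characteristic zero, and let $E\subset\cW$ be a finite set of bihomogeneous elements. There are a filtration $\I'$ with $E\subset\cW'\subseteq\cW$, and a normal filtration $\I''$ over an algebraically closed field of positive characteristic, such that $H'_s=H''_s$ for all $s$.
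\end{lem}

\begin{proof}
Enlarge $E$ so that it contains $z$, every $x_iz$, and a nonzero element $Fz^t$ with $\deg F>t$. Then add all Hasse derivatives of its elements; the set remains finite.

Let $\cW'$ be the integral closure of $\kk[E]$ in its fraction field $\kk(x,z)$. It is a finitely generated $\kk$-algebra, and it lies in $\cW$ because $\cW$ is normal. As in Example \ref{ex:normal}, it comes from a filtration $\I'$.

Choose a finite set $E'\supseteq E$ of bihomogeneous generators of $\cW'$ which is closed under Hasse derivatives. Let $A\subset\kk$ be the subring generated by their coefficients, and put $\cW_A=A[E']\subseteq A[x,z]$. By the Leibniz rule, $\cW_A$ is stable under Hasse derivatives. We have $\cW_A[1/z]=A[x,z^{\pm1}]$. Since $\kk$ is flat over $A$, we also have $\cW_A\otimes_A\kk=\cW'$.

After inverting a nonzero element of $A$, the algebra $\cW_A$ is flat over $A$ and all its geometric fibers are normal domains. Let $\kk'$ be an algebraic closure of the residue field at a maximal ideal of $A$, and put $\cW''=\cW_A\otimes_A\kk'$. Each bigraded piece of $\cW_A$ is a finitely generated flat $A$-module, so $\cW''$ and $\cW'$ have the same bigraded Hilbert function.

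The domain $\cW''$ embeds in its nonzero localization $\cW''[1/z]=\kk'[x,z^{\pm1}]$. Hence the natural map $\cW''\to\kk'[x,z]$ is injective. Its image satisfies the conditions of Lemma \ref{lem:rees}, and so defines the required normal filtration $\I''$.
\end{proof}

\end{document}
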